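\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Ricci pinching in high dimensions]
{The Critical Ricci Pinching Constant of Complete Noncompact Manifolds in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
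We show that for every $\theta<1$ and every sufficiently large $n$, there is a complete noncompact Riemannian $n$-manifold with $\Ric>\frac{\theta}{n}Rg>0$. Hence the critical constant in the Ricci pinching problem of Hamilton and Ni is asymptotic to the Einstein value $1/n$. In particular the constant $\frac{1}{2(n-1)}$, which is sharp in dimensions $4$ to $10$, is not sharp in high dimensions, and positivity of the Schouten tensor does not imply compactness. The examples are perturbations of the product of a Euclidean space with many copies of a Gibbons--Hawking manifold.
\end{abstract}

\maketitle

\section*{Introduction}

By the Bonnet--Myers theorem, a complete Riemannian manifold with a uniform positive lower bound on its Ricci curvature is compact. It is a basic question whether the same conclusion follows from the scale invariant condition
\begin{equation}\label{pinch}
\Ric\geq \varepsilon Rg\geq 0,\qquad \Ric\not\equiv 0,
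\end{equation}
where $R$ is the scalar curvature and $\varepsilon>0$ is a constant. Hamilton conjectured that in dimension three it does, for any $\varepsilon$. This was proved by Lee and Topping \cite{LT}, after work of Chen and Zhu \cite{CZ}, Lott \cite{Lott}, and Deruelle, Schulze and Simon \cite{DSS}. Ni \cite{Ni} raised the question in higher dimensions. The answer is affirmative for K\"ahler manifolds of complex dimension at least two, by Deng and Ji \cite{DJ}; see also Liu and Ni \cite{LN}. It is also affirmative under the stronger PIC1 pinching condition \cite{DLSST}.

For general Riemannian manifolds the answer depends on $\varepsilon$. Let the \emph{critical constant} $\varepsilon_n$ be the supremum of those $\varepsilon$ for which some complete noncompact connected $n$-manifold satisfies (\ref{pinch}). Taking the trace gives $\varepsilon_n\leq 1/n$. Yin \cite{Yin} recently constructed examples in every dimension $n\geq4$, and proved that
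\[
\varepsilon_n=\frac{1}{2(n-1)}\quad\text{for }4\leq n\leq 10,
\]
\begin{equation}\label{gap}
\frac{1}{2(n-1)}\leq \varepsilon_n\leq \frac{1}{n+2+2\sqrt{n-1}}\quad\text{for } n\geq 11.
\end{equation}
The upper bound for $n=4$ is also in \cite{DJ}. The two sides of (\ref{gap}) differ asymptotically by a factor of $2$. The range between them is left open in \cite{Yin}, and so is the borderline case $\varepsilon=\frac1{2(n-1)}$, where (\ref{pinch}) says that the Schouten tensor is nonnegative. We show that the upper bound is the asymptotically correct one.

\begin{thm}\label{main}
For every $\theta\in(0,1)$ there is an integer $n_0$ with the following property. For each $n\geq n_0$, there is a smooth, complete, noncompact, simply connected Riemannian manifold of dimension $n$ on which
\[
\Ric>\frac{\theta}{n}\,Rg>0 .
\]
\end{thm}

\begin{cor}
We have $\lim_{n\to\infty}n\varepsilon_n=1$. For all large $n$ we have $\varepsilon_n>\frac{1}{2(n-1)}$, and there are complete noncompact $n$-manifolds with positive definite Schouten tensor.
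\end{cor}

\begin{rem}
We do not estimate $n_0$, and the exact value of $\varepsilon_n$ for an individual $n\geq11$ remains unknown. Our examples have infinite topological type, and we claim no bound on their sectional curvature.
\end{rem}

The metrics are obtained by perturbing a Ricci-flat product $\R^m\times N\times\dots\times N$, where $N$ is one of the Gibbons--Hawking manifolds of Anderson, Kronheimer and LeBrun \cite{AKL}. Deformations of Ricci-flat metrics, and circle bundles with infinitely many centers, are also used in \cite{Yin}, in a different way. Most of our work concerns the linearized Ricci curvature. A bounded perturbation can only produce Ricci curvature of size $r^{-2}$ at distance $r$. The difficulty is to reconcile this decay with strong pinching and the Bianchi identity.

We use three ingredients. First, when $m$ is large, the Laplacian of $\R^m\times N$ acts on rotationally symmetric tensors like a heat operator on $N$. This is a linear form of a device of Perelman \cite[Section 6]{Per}. It shows that the Ricci curvature can be made to decay quickly near points of $N$ where a squared distance function has large Hessian. In section \ref{sec:GH} we choose $N$ with such points at a sequence of scales, and in section \ref{sec:lin} we construct the corresponding perturbations. Second, the gain holds only on average over $N$, so we take many copies of $N$ and average over the factors. Third, this average has the wrong value at some points of the product. In section \ref{sec:prod} we show that the perturbation can be switched off at those points, at an arbitrarily small cost, by a cut-off function which is almost harmonic. Theorem \ref{main} is proved in section \ref{sec:proof} by summing over all scales.

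Throughout, $\Delta=\tr\nabla^2$, and a product of two one-forms is the symmetric product $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. We write $\Ric'(h)$ and $\Rm'(h)$ for the derivatives in the direction $h$ of the Ricci tensor and of the $(0,4)$ curvature tensor.

\section{Gibbons--Hawking metrics}\label{sec:GH}

\subsection{Invariant tensors}\label{sub:inv}
Let $V>0$ be a harmonic function on a domain in $\R^3$, and let $\mathcal A$ be a connection form on a circle bundle with $d\mathcal A=*dV$. The metric
\[
g=V|dx|^2+V^{-1}\mathcal A^2
\]
is Ricci-flat \cite{GH}. Suppose $V=\sum_p\frac{1}{2|x-p|}$ is a convergent sum over a discrete set of \emph{centers}. Adding one point over each center gives a smooth simply connected Riemannian manifold, on which $x$ and $|x-p|$ are smooth \cite{AKL}. A term $\frac{a}{2|x-p|}$ with $a\in\mathbb N$ gives instead an orbifold point $\mathbb C^2/\mathbb Z_a$. In normal coordinates $w$ at this point, the circle acts by $(e^{is}w_1,e^{-is}w_2)$, and $2a|x-p|=|w|^2+O(|w|^4)$.

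We call a tensor \emph{invariant} if the circle action preserves it. Its components in the coframe $V^{1/2}dx^i$, $V^{-1/2}\mathcal A$ are functions of $x$. The structure equations of this coframe involve only $V$. So natural differential operators act on the components with coefficients that depend continuously on a finite jet of $V$, and not on the period of the circle. For $\lambda,c>0$, the metric $\lambda^{-1}g$ has the same form in the coordinates $cx/\lambda$, with potential $\lambda c^{-2}V$ and connection form $\mathcal A/c$.

Let $D$ and $\Delta_0$ be the Euclidean derivative and Laplacian, and let $d_0$ be the Euclidean distance to the set of centers. Since $|D^jV|\leq C_jVd_0^{-j}$, we have for invariant functions $f$
\begin{equation}\label{GHest}
\begin{gathered}
|\nabla f|^2=V^{-1}|Df|^2,\qquad \Delta f=V^{-1}\Delta_0f,\\
|\nabla^2f|\leq CV^{-1}\bigl(|D^2f|+d_0^{-1}|Df|\bigr),\qquad |\Rm|\leq CV^{-1}d_0^{-2}.
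\end{gathered}
\end{equation}

\subsection{An orbifold with two centers}
Let $O=O(a,q)$ be the complete Ricci-flat orbifold with potential
\[
V_O=\frac{a}{2|x|}+\frac{1}{2|x-q|},\qquad q\in\R^3\setminus\{0\}.
\]
It is asymptotically locally Euclidean. We call the points $o$ and $o'$ over $0$ and $q$ the \emph{poles}. Let $d$ be the distance from $o$, and let $\mu_t$ be the heat kernel based at $o$.

\begin{lem}\label{hessian}
There is a unit vector $e$ at a point $y\in O\setminus\{o,o'\}$ such that $d$ is smooth near $y$ and $\nabla^2d^2(e,e)>3\sqrt a$.
\end{lem}
\begin{proof}
By scaling we may assume $|q|=2$. Define $\lambda\geq0$ and $\varphi\in[0,\pi]$ by $|x|=\cosh\lambda-\cos\varphi$ and $|x-q|=\cosh\lambda+\cos\varphi$. A plane through $0$ and $q$ is totally geodesic for the quotient metric $V_O|dx|^2$, and its induced metric is
\[
F(d\lambda^2+d\varphi^2),\qquad F=\tfrac{a+1}{2}\cosh\lambda+\tfrac{a-1}{2}\cos\varphi\geq1.
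\]
The continuous invariant function
\[
f=\int_0^\varphi\sqrt{F(0,s)}\,ds+2\sqrt{a+1}\,\bigl(\cosh\tfrac\lambda2-1\bigr)
\]
vanishes at $o$. Outside a set of codimension two it is smooth and $|\nabla f|=1$. Hence $f\leq d$. A horizontal lift of the segment $\{\lambda=0\}$ is a gradient line of $f$. So it minimizes the distance from $o$ to $o'$, and $f=d$ along it. Its interior points are therefore not cut points of $o$. At those points $d$ is smooth and $\nabla^2d\geq\nabla^2f$. For the horizontal lift $e$ of $F^{-1/2}\partial_\lambda$ we have there
\[
\nabla^2f(e,e)=\frac1F\Bigl(\frac{\sqrt{a+1}}{2}+\frac{F_\varphi}{2\sqrt F}\Bigr).
\]
This tends to $\frac12\sqrt{a+1}$ as $\varphi\to\pi$. Since $d\geq\varphi$, the lemma follows.
\end{proof}

\begin{lem}\label{gain}
For any $\kappa>0$ there are an integer $a\geq10$, a point $q$, an invariant symmetric $2$-tensor $E$ and an invariant function $\Gamma$ on $O(a,q)$ with the following properties. Both $E$ and $\Gamma$ are smooth and compactly supported away from the poles,
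\begin{equation}\label{Epos}
E(v,v)-2c\,(\dv E)(v)+c^2\dv\dv E\geq c^2\,\Gamma
\end{equation}
for all $v\in TO$ and $c\in\R$, and
\[
\int_O\Gamma\,\mu_1=1,\qquad \int_O(\tr E)\,\mu_1\leq\kappa .
\]
\end{lem}
\begin{proof}
Take $a\geq\max\{10,2\kappa^{-2}\}$ and any $q$. By Lemma \ref{hessian}, near the orbit of $y$ there is an invariant positive definite tensor $P_0$ with $\langle P_0,\nabla^2d^2\rangle>3\sqrt a\,\tr P_0$. Let $P=\zeta^2P_0$, where $\zeta\not\equiv0$ is an invariant cut-off function supported there. Write $\mu_t=e^{-f}$ and set
\[
E=e^fP,\qquad \Gamma=\dv\dv E-E^{-1}(\dv E,\dv E).
\]
Since $\dv E$ is divisible by $\zeta$, the last term extends smoothly after we cancel the factor $\zeta^2$. Completing the square gives (\ref{Epos}). We have $\dv E=e^f(\dv P+P\nabla f)$, so integration by parts yields
\[
\begin{split}
\int\Gamma\mu_t&=\int\langle \dv P+P\nabla f,\nabla f\rangle-\int P^{-1}(\dv P+P\nabla f,\dv P+P\nabla f)\\
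&=\int f\,\dv\dv P-\int P^{-1}(\dv P,\dv P).
\end{split}
\]
Also $\int(\tr E)\mu_t=\int\tr P$.

The Li--Yau estimates \cite{LY} state that for each $\epsilon\in(0,1)$,
\[
C_\epsilon^{-1}e^{-d^2/((4-\epsilon)t)}\leq \operatorname{Vol}B(o,\sqrt t)\,\mu_t\leq C_\epsilon e^{-d^2/((4+\epsilon)t)}.
\]
They hold on $O$, which is a limit of smooth Ricci-flat manifolds; see \cite{JLZ}. They imply Varadhan's formula: $4tf\to d^2$ locally uniformly as $t\to0$. Thus
\[
\lim_{t\to0}\ t\int\Gamma\mu_t=\frac14\int\langle P,\nabla^2d^2\rangle>\frac1\kappa\int\tr P .
\]
Fix a small $t$, and multiply both the metric and $E$ by $1/t$. This replaces $q$ by $q/t$, the time $t$ by $1$, and $\Gamma$ by $t\Gamma$, and it leaves $\tr E$ unchanged. Finally we normalize $E$ and $\Gamma$ by a common positive factor.
\end{proof}

\subsection{A smooth manifold which resembles $O$ at a sequence of scales}
We also need a substitute for the squared distance whose Hessian is bounded, even where the curvature is large.

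\begin{lem}\label{manifold}
Given $a\geq10$ and $q$, there is a constant $B$ such that the following holds for all small $\delta>0$. For every sufficiently large $\Lambda$ there are a smooth complete Gibbons--Hawking manifold $(N,g)$ and a smooth proper invariant function $\varrho\geq0$ on $N$ with
\begin{equation}\label{rho}
|\Delta\varrho-8|\leq B\delta,\quad |\nabla^2\varrho|\leq B,\quad |\nabla\varrho|^2\leq B(1+\varrho),\quad |\Rm||\nabla\varrho|^2\leq B.
\end{equation}
Moreover, for each integer $t\geq0$ we can rescale the coordinate $x$ so that, as $\Lambda\to\infty$ and uniformly in $t$:

(i) the potential of $\Lambda^{-t}g$ converges to $V_O$ in $C^\infty_{loc}(\R^3\setminus\{0,q\})$;

(ii) $\Lambda^{-t}\varrho$ converges in $C^0_{loc}(\R^3)$ and in $C^\infty_{loc}(\R^3\setminus\{0,q\})$ to a function $\varrho_\infty$, which equals $2a|x|$ near $0$ and $2|x-q|+2(a-1)|q|$ near $q$;

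(iii) $\Lambda^{-t}\varrho\geq|x|-o(1)$ on $\R^3$.
\end{lem}
\begin{proof}
Constants in this proof depend only on $a$ and $q$. Let $e=q/|q|$.

\smallskip
\noindent Step 1: A model function.

Choose $\rho\in(0,\delta/4)$ and a logarithmic cut-off function $\beta:[0,\infty)\to[0,1]$ with
\begin{equation}\label{logcut}
\beta=0\text{ on }[0,2\rho],\qquad\beta=1\text{ on }[\delta,\infty),\qquad |s\beta'(s)|+|s^2\beta''(s)|\leq\delta.
\end{equation}
Define nonnegative functions on $\R^3$ by $F_1=1+\beta(|x-e|)(|x|-1)$ and
\[
F_2=\begin{cases}1+\beta(|x|)\,(|x-e|-1),&|x|\leq4,\\ |x|+\beta(1/|x|)\,(|x-e|-|x|),&|x|\geq4.\end{cases}
\]
For $0<k_2\leq k_1\leq2ak_2$, let $F=2k_1F_1+2k_2F_2$ and $V_*=\frac{k_1}{2|x|}+\frac{k_2}{2|x-e|}$. Direct differentiation gives
\begin{equation}\label{Fest}
|\Delta_0F-8V_*|\leq C\delta V_*,\qquad |DF|\leq Ck_1,\qquad |D^2F|\leq CV_* .
\end{equation}
Note that $F=2k_1|x|+2k_2$ for $|x|\leq2\rho$, that $F=2k_2|x-e|+2k_1$ for $|x-e|\leq2\rho$, and that $F=2(k_1+k_2)|x|$ for $|x|\geq1/(2\rho)$.

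\smallskip
\noindent Step 2: The centers.

We build a binary tree. Each node $v$ has a position $p_v$ and an integer weight $|v|$, and it is a leaf when $|v|=1$. Any other node has a size $\ell_v$ and two children $v',v''$, with
\[
p_{v'}=p_v,\qquad p_{v''}=p_v+\ell_ve,\qquad |v|=|v'|+|v''|.
\]
Start with nodes $v_{-1},v_0,v_1,\dots$ at the origin, where $|v_{-1}|=\lceil\Lambda\rceil$ and, for $t\geq0$,
\[
v_t'=v_{t-1},\qquad |v_t''|=n_t:=\lfloor |v_{t-1}|/a\rfloor,\qquad \ell_{v_t}=\Lambda^t|q|/n_t .
\]
Split $v_{-1}$, the $v_t''$, and all their descendants of weight at least $2$, into children of weights $\lceil|v|/2\rceil$ and $\lfloor|v|/2\rfloor$. Give these nodes the size $\ell_v=\ell_{\hat v}/\Lambda$, where $\hat v$ denotes the parent of $v$. In all cases $|v''|\leq|v'|\leq2a|v''|$ and $\ell_v\leq2\ell_{\hat v}/\Lambda$. Hence the leaves below $v$ lie within $2\ell_v$ of $p_v$.

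Let $V$ be the potential whose centers are the positions of the leaves. The sum converges since $n_{t+1}\leq2n_t$, and it defines $(N,g)$. In the coordinates $n_tx/\Lambda^t$, the potential of $\Lambda^{-t}g$ gives weight $1/n_t$ to each center. The centers below $v_{t-1}$ have total weight $a+o(1)$ and tend to $0$. Those below $v_t''$ have total weight $1$ and tend to $q$. For $j\geq1$, those below $v_{t+j}''$ have total weight at most $2^j$ and lie at distance at least $c(\Lambda/2)^j$ from the origin. This proves (i).

\smallskip
\noindent Step 3: The function $\varrho$.

Let $A_v$ be the ball $\{|x-p_v|\leq\rho\ell_{\hat v}\}$ with the open balls of radius $\rho\ell_v$ about $p_{v'}$ and $p_{v''}$ removed. For a leaf nothing is removed. These sets cover $\R^3$. On $A_v$ put
\[
\varrho=\ell_vF\Bigl(\frac{x-p_v}{\ell_v}\Bigr)+c_v,\qquad (k_1,k_2)=(|v'|,|v''|),
\]
or $\varrho=2|x-p_v|+c_v$ if $v$ is a leaf. The constants are determined by
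\[
c_{v_{-1}}=0,\qquad c_{v'}=c_v+2|v''|\ell_v,\qquad c_{v''}=c_v+2|v'|\ell_v.
\]
For large $\Lambda$ the formulas agree near the common boundaries, so $\varrho$ is smooth on $N$.

We have $c_{v_t}=-2|q|(1+\Lambda+\dots+\Lambda^t)$, and the increments of $c_v$ decrease geometrically down the tree. This gives (ii), with $\varrho_\infty(x)=2|q|(aF_1+F_2-1)(x/|q|)$. Clearly $\varrho\geq0$ for $|x|\leq\rho\ell_{v_0}$. We claim that
\begin{equation}\label{rholower}
\varrho\geq n_t|x|\quad\text{when }\rho\ell_{v_t}\leq|x|\leq\rho\ell_{v_{t+1}}.
\end{equation}
On $A_{v_t}$, the inequalities $F_1\geq|x|/2$ and $F_2-1\geq-|x|$ give $\varrho\geq(a-2)n_t|x|-4|q|\Lambda^{t-1}$, while $n_t|x|\geq\rho|q|\Lambda^t$. On the remaining ball about $p_{v_t''}$ we have $\varrho\geq c_{v_t''}\geq a|q|\Lambda^t$. This proves (\ref{rholower}). It follows that $\varrho$ is nonnegative and proper, and together with (ii) we get (iii).

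It remains to check (\ref{rho}). Let $V_v=\frac{|v'|}{2|x-p_{v'}|}+\frac{|v''|}{2|x-p_{v''}|}$, or $V_v=\frac1{2|x-p_v|}$ for a leaf. On $A_v$, the centers below $v$ contribute $(1+O(\frac1{\rho\Lambda}))V_v$ to $V$. By a geometric series, the other centers contribute at most $C|v|/\ell_{\hat v}\leq C\rho V_v$. So for large $\Lambda$ we have $V=(1+O(\delta))V_v$ on $A_v$, and this is comparable to $|v|/d_0$. Now (\ref{GHest}) and (\ref{Fest}) give the first two inequalities in (\ref{rho}), as well as
\[
|\nabla\varrho|^2\leq C|v|d_0,\qquad |\Rm|\leq \frac{C}{|v|d_0}.
\]
The origin is a center, so $d_0\leq|x|$. Hence $|v|d_0\leq C$ for $|x|\leq\rho\ell_{v_0}$, and $|v|d_0\leq C\varrho$ elsewhere by (\ref{rholower}). This proves (\ref{rho}). Since $\sqrt{1+\varrho}$ is proper and Lipschitz, $N$ is complete.
\end{proof}

\section{The linearized Ricci curvature with a large flat factor}\label{sec:lin}

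\subsection{Reduction to a heat equation}
At a Ricci-flat metric we have
\begin{equation}\label{linRic}
\Ric'(h)=-\tfrac12\Delta_Lh+\sym\nabla\bigl(\dv h-\tfrac12d\tr h\bigr),
\end{equation}
where the Lichnerowicz Laplacian $\Delta_L=\Delta+2\Rm$ commutes with $\tr$ and $\dv$, see \cite{Besse}. On functions and one-forms $\Delta_L=\Delta$.

Let $(N,g)$ be any Ricci-flat manifold or orbifold of dimension $4$. On $\R^m$, with coordinate $z$, let
\[
\tau=\frac{|z|^2}{2m},\qquad\text{so that}\qquad \nabla^2\tau=\frac{|dz|^2}{m},\quad\Delta\tau=1,\quad|d\tau|^2=\frac{2\tau}{m}.
\]
A dot denotes $\partial_\tau$, and $\cD=\partial_\tau+\Delta_L$ acts on tensors on $N$ which depend on $\tau\in[0,1]$. By a \emph{quadruple} $\bh=(k,b,\omega,U)$ we mean a symmetric $2$-tensor, a function, a one-form and a function on $N$, all depending on $\tau$. Its lift to $\R^m\times N$ is
\[
\bh^\uparrow=k+\frac bm|dz|^2+2\omega\,d\tau+U\,d\tau^2 .
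\]
Norms such as $|\bh|_{C^2}$ include derivatives in $\tau$. We use three special kinds of quadruples:
\[
\begin{split}
\cG(\varpi,f)&=\bigl(\sym\nabla\varpi,\ f,\ \tfrac12(\dot\varpi+df),\ \dot f\bigr),\\
\cT k&=(k,\ -\tr k,\ -\dv k,\ \dv\dv k),\\
\cS u&=(ug,\ -2u,\ 0,\ \dot u).
\end{split}
\]
The lift of $\cG(\varpi,f)$ is the Lie derivative term $\sym\nabla(\varpi+f\,d\tau)$. Define
\[
\cL\bh=-\tfrac12\cD\bh+\cG\Bigl(\dv k+\omega-\tfrac12d(\tr k+b),\ \dv\omega+U-\tfrac12\partial_\tau(\tr k+b)\Bigr).
\]

\begin{lem}\label{lift}
On $\{\tau\leq1\}\subset\R^m\times N$ we have $\Ric'(\bh^\uparrow)=(\cL\bh+\frac1m\mathbf r)^\uparrow$, where $|\mathbf r|\leq C|\bh|_{C^2}$ for an absolute constant $C$. Moreover
\[
\cL\cG=0,\qquad \cL\cT k=-\tfrac12\cT\cD k,\qquad \cL\cS u=-\tfrac12\cS\cD u.
\]
\end{lem}
\begin{proof}
On the product we compute
\[
\begin{split}
\Delta_L\bh^\uparrow&=\Bigl(\cD\bh+\tfrac{2\tau}{m}\ddot{\bh}+\tfrac1m(0,2U,2\dot\omega,4\dot U)\Bigr)^\uparrow,\\
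\dv\bh^\uparrow&=\dv k+\omega+(\dv\omega+U)\,d\tau+\tfrac1m\bigl(2\tau\dot\omega+(\dot b+U+2\tau\dot U)\,d\tau\bigr),\\
\tr\bh^\uparrow&=\tr k+b+\tfrac{2\tau}{m}U .
\end{split}
\]
The first claim follows from (\ref{linRic}). Since $\Ric'$ annihilates Lie derivatives of the metric for every $m$, we get $\cL\cG=0$. For $\bh=\cT k$ and $\bh=\cS u$, both arguments of $\cG$ in the definition of $\cL\bh$ vanish. Finally, $\cD$ commutes with $\cT$ and $\cS$.
\end{proof}

\subsection{A perturbation over the orbifold}
From now on we fix $\kappa\in(0,1)$, and take $O$, $E$ and $\Gamma$ from Lemma \ref{gain}. For $\tau\in[0,1]$ let
\[
\psi_0^1=4\bigl(1-e^{(1-\tau)\Delta}\Gamma\bigr),\qquad
\psi_0^2=\kappa^{-1}\Bigl(e^{(1-\tau)\Delta}\tr E-\int_O(\tr E)\mu_1\Bigr).
\]
These functions solve $\cD\psi=0$ and vanish at $(o,0)$. Fix $\sigma\in(1,2]$ so close to $1$ that
\begin{equation}\label{sigma}
|\psi_0^e(\cdot,\tau)-\psi_0^e(\cdot,1)|\leq\tfrac12\qquad\text{for }\sigma^{-1}\leq\tau\leq1,\quad e=1,2.
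\end{equation}
Fix a smooth nonincreasing function $\vartheta(\tau)$ with
\begin{equation}\label{profile}
\vartheta=1\text{ for }\tau\leq\sigma^{-1},\qquad\vartheta=0\text{ for }\tau\geq\sigma^{-1/2},\qquad|\dot\vartheta|\leq\frac{10}{\sigma-1}.
\end{equation}
Put $\be=\cT E$. Let $r^2=2a|x|$ near $o$ and $r^2=2|x-q|$ near $o'$, so that $\Delta r^2=8+O(r^2)$. We call a function \emph{standard} near a pole if it has the form $f(\tau)-\frac18\dot f(\tau)r^2$ there.

\begin{lem}\label{flatten}
There is a constant $B$ such that, for every small $\delta>0$, there are a smooth invariant quadruple $\bh$ and smooth invariant functions $\psi^1,\psi^2$ on $O\times[0,1]$ with $C^2$ norms at most $B$, and
\[
|\cL\bh+\dot\vartheta\,\be|+|\cD\psi^e|+|\psi^e-\psi_0^e|\leq B\delta .
\]
We have $\bh=0$ for $\tau\geq\sigma^{-1/2}$. Outside a compact set, $\bh=0$ and the $\psi^e$ are constant. Near each pole $\bh=\cS u$, and $u,\psi^1,\psi^2$ are standard, with coefficients independent of $\delta$.
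\end{lem}
\begin{proof}
Let $k$ be the bounded solution of $\cD k=2\dot\vartheta E$ with $k=0$ at $\tau=1$. This is a forward heat equation in $1-\tau$. The solution is smooth and invariant, vanishes for $\tau\geq\sigma^{-1/2}$, and tends to zero at spatial infinity together with all its derivatives, uniformly in $\tau$. By Lemma \ref{lift}, $\cL\cT k=-\dot\vartheta\,\be$, and this vanishes near the poles.

We first change the gauge near each pole. Let $u=u_0-\frac18\dot u_0r^2$, where $u_0(1)=0$ and $3\dot u_0$ is the value of $\dv\dv k+\partial_\tau\tr k$ at the pole. Use normal coordinates $w$ there. The circle action contains $w\mapsto-w$, so
\[
\cT k-\cS u=\bigl(k_0,\ b_0,\ \langle(S+A)w,dw\rangle,\ U_0\bigr)+O(r^2),
\]
where the coefficients depend only on $\tau$, $S$ is symmetric and $A$ is skew. The choice of $u_0$ says that $U_0=\dot b_0$. Let $\dot A_1=2A$ with $A_1(1)=0$, and
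\[
\varpi=\langle(k_0+A_1)w,dw\rangle,\qquad f=b_0+\tfrac12\langle(2S-\dot k_0)w,w\rangle.
\]
These are invariant, and $\cT k-\cS u=\cG(\varpi,f)+O(r^2)$. Extend $\varpi$ and $f$ from the two poles to $O$ by fixed invariant cut-off functions, and put $\bh_0=\cT k-\cG(\varpi,f)$. Then $\cL\bh_0=-\dot\vartheta\,\be$, and $\bh_0=0$ for $\tau\geq\sigma^{-1/2}$.

Near a pole we now have $\bh_0=\cS u+\mathbf d$, where $\mathbf d$ and its $\tau$-derivatives are smooth and $O(r^2)$. Also $\cL\mathbf d=\frac12\cS\cD u=O(r^2)$. Replace $\mathbf d$ by $\beta(r)\mathbf d$, with $\beta$ as in (\ref{logcut}). This keeps the $C^2$ norm bounded, and changes $\cL\bh_0$ by $O(\delta)$. In the same way, $\psi_0^e$ differs from the standard function with the same values at the pole by a function $f_1$ with $f_1=O(r^2)$ and $\cD f_1=O(r^2)$. We replace $f_1$ by $\beta(r)f_1$. Finally, we cut off $\bh_0$ and the decaying parts of the $\psi^e_0$ sufficiently far out.
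\end{proof}

\subsection{Transfer to the smooth manifold}

\begin{prop}\label{block}
There is a constant $B$ such that the following holds for all small $\delta>0$ and all $\Lambda\geq\Lambda(\delta)$. Let $(N,g,\varrho)$ be given by Lemma \ref{manifold}, fix $t\geq0$, and replace $g$ and $\varrho$ by $\Lambda^{-t}g$ and $\Lambda^{-t}\varrho$. Define $E$, $\Gamma$ and $\be$ on $N$ by the same components as on $O$. Then there are a smooth quadruple $\bh$ and smooth functions $\psi^1,\psi^2$ on $N\times[0,1]$ such that:

(a) Their $C^2$ norms are at most $B$, and $\bh=0$ for $\tau\geq\sigma^{-1/2}$.

(b) $|\cL\bh+\dot\vartheta\,\be|+|\cD\psi^e|\leq B\delta$.

(c) $|\psi^e|\leq B(\tau+\varrho+\delta)$. For $\tau\geq\sigma^{-1}$ we have
\[
\Gamma\geq\tfrac14(3-\psi^1),\qquad\tr E\leq\kappa(2+\psi^2).
\]

(d) There is $c>0$, independent of $t$, such that $N$ is covered by four open sets of the following kinds. On each of the first two, $\bh=\cS u$, and $u,\psi^1,\psi^2$ have the form $f_0(\tau)+f_1(\tau)\varrho$ with smooth coefficients independent of $t$. The first set contains $\{\varrho\leq c\}$. On the third, $\bh=0$ and the $\psi^e$ are constant. On the fourth, $|\Rm|\leq1/c$.
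\end{prop}
\begin{proof}
Around each $p\in\{0,q\}$ choose a ball on which the data of Lemma \ref{flatten} are standard, $r^2\leq\delta$, and $\varrho_\infty=r^2+\varrho_\infty(p)$. Choose a cut-off function $\zeta$ supported in this ball and equal to $1$ near $p$. These choices are independent of $\Lambda$ and $t$. Outside the two balls, define $\bh$ and $\psi^e$ on $N$ by the same components as on $O$. Inside them use the same standard expressions, with $r^2$ replaced by
\[
\tilde\varrho=r^2+\zeta\cdot(\varrho-\varrho_\infty).
\]
Near $p$ we have $\tilde\varrho=\varrho-\varrho_\infty(p)$, so the result is smooth on $N$.

The bounds (\ref{rho}) survive the rescaling. By Lemma \ref{manifold}, for large $\Lambda$ we have on the two balls
\[
|\tilde\varrho|+|\Delta\tilde\varrho-8|\leq C\delta,\qquad|\nabla\tilde\varrho|+|\nabla^2\tilde\varrho|\leq C,
\]
with $C$ independent of $\delta$. Hence $\cD(f-\frac18\dot f\tilde\varrho)$ and its $\tau$-derivative are $O(\delta)$ for each of the coefficients $f$. As $\cL\cS u=-\frac12\cS\cD u$, this proves (a) and (b) on the balls. Elsewhere they follow from Lemma \ref{flatten} and Lemma \ref{manifold}(i), by the continuity noted in section \ref{sub:inv}.

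On $O$ we have $|\psi_0^e|\leq C(\tau+|x|)$, since $\psi^e_0$ is smooth, invariant and bounded, and vanishes at $(o,0)$. As functions of $(x,\tau)$, $\psi^e$ and $\psi_0^e$ differ by $O(\delta)$. So (c) follows from Lemma \ref{manifold}(iii) and (\ref{sigma}). Part (d) follows from the construction and Lemma \ref{manifold}(i), (iii).
\end{proof}

\section{Compactly supported perturbations of a product}\label{sec:prod}

Let $B$ be a constant for which both Lemma \ref{manifold} and Proposition \ref{block} hold. Put $W=2/(1-\sigma^{-1/2})$, and fix a number $A$ and then a positive integer $L$ with
\begin{equation}\label{AL}
\sigma^{-1/2}(A+1)+8W<A,\qquad B(A+2)\sigma^{-L/2}\leq\tfrac14 .
\end{equation}
All of these depend only on $\kappa$. The remaining parameters will be chosen in the order
\[
\eta,\quad\delta,\quad J,\quad M,\quad m.
\]
Here $\eta$ and $\delta$ are small positive numbers with $B\delta\leq\frac14$, and $J\geq2L$ and $m\geq M$ are large integers. We take $\Lambda=\sigma^J$, and always assume $\Lambda\geq\Lambda(\delta)$.

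\subsection{The product and its cut-off functions}
Let $Y_j$ be the product of $M$ copies of $(N,\sigma^jg)$, and let
\[
(X,G)=\R^m\times Y_0\times\dots\times Y_{J-1}.
\]
This is a complete, simply connected, Ricci-flat manifold of dimension $n=m+4JM$. A bar denotes the average of a function over the $M$ factors of one $Y_j$. Let $G_j$ be the metric of $Y_j$, and let $\varrho_j$ be the average of $\sigma^j\varrho$ over its factors. We read the indices of $Y_j$, $G_j$ and $\varrho_j$ modulo $J$.

For $i\geq J$ put $s_i=\sigma^i$. In the metric $s_i^{-1}G$, each factor of $Y_i$ is $(N,\Lambda^{-t}g)$ with $t=\lfloor i/J\rfloor$. So it carries the objects of Proposition \ref{block}, with time variable $\tau/s_i$. Define the weights
\[
w_l=\sigma^{-\dist(l,J\mathbb Z)/2},\qquad\text{so that}\qquad w_{l\pm1}\leq\sigma^{1/2}w_l,\quad\sum_{l=0}^{J-1}w_l\leq W.
\]
On $\{\tau\leq s_i\}$ define
\[
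\xi_i^e=\overline{\psi^e(\cdot,\tau/s_i)},\qquad
\Xi_i=\frac1{s_i}\sum_{j=0}^{J-1}w_{j-i}\bigl(\varrho_j+8(s_i-\tau)\bigr),
\]
where the first average is over $Y_i$. Let $b_l=1-\frac l{2L}$ and
\[
\Omega_i=\bigl\{\tau\leq s_i,\ \ \Xi_i\leq A+1,\ \ \xi^e_{i+l}\leq b_l\text{ for }0\leq l<L,\ e=1,2\bigr\}.
\]
Fix a smooth function $\chi_*:\R\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. On $\{\tau\leq s_i\}$ let
\[
\chi_i=\chi_*(\Xi_i-A)\prod_{l=0}^{L-1}\prod_{e=1}^2\chi_*\bigl(2L(\xi^e_{i+l}-b_{l+1})\bigr).
\]
This function is supported in $\Omega_i$.

\begin{lem}\label{nested}
The sets $\Omega_i$ are compact and increasing, and every compact subset of $X$ lies in one of them. If $j>i$, then $\chi_j-1$ vanishes to infinite order on $\Omega_i$.
\end{lem}
\begin{proof}
Compactness holds because $\varrho$ is proper and nonnegative. On $\Omega_i$ we have
\[
\Xi_{i+1}\leq\sigma^{-1/2}\Xi_i+8W<A .
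\]
We also have $\varrho_{i+L}\leq(A+1)\sigma^{L/2}s_i$ there. So Proposition \ref{block}(c) and (\ref{AL}) give
\[
\xi^e_{i+L}\leq B\bigl((A+2)\sigma^{-L/2}+\delta\bigr)\leq\tfrac12=b_L .
\]
Thus every argument of $\chi_*$ in the definition of $\chi_{i+1}$ is nonpositive on $\Omega_i$. This shows that $\Omega_i\subset\Omega_{i+1}$, and proves the last claim. On a fixed compact set, as $i\to\infty$, we have $\Xi_i\leq8W+o(1)$ and $\xi_i^e\leq\frac14+o(1)$. So this set eventually lies in $\Omega_i$.
\end{proof}

\subsection{Cutting off by an almost harmonic function}
Define parallel tensors on $X$ by
\[
Z=\frac Mm|dz|^2,\qquad Q_i=\sum_{j=0}^{J-1}w_{j-i}G_j,
\]
and write $\vartheta_i=\vartheta(\tau/s_i)$ and $\dot\vartheta_i=\dot\vartheta(\tau/s_i)$. The following is our main estimate.

\begin{prop}\label{packet}
We can choose $\eta,\delta,J$ and $M$, depending only on $\kappa$, so that the following holds for all $m\geq M$ and $i\geq J$. There is a smooth symmetric $2$-tensor $h_i$ on $X$, supported in $\Omega_i$, such that on $\Omega_i$
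\begin{align}
s_i\Ric'(h_i)&\geq\bigl(\chi_i\vartheta_i+3\kappa\chi_i\dot\vartheta_i-\kappa\bigr)Z+\eta\bigl(\chi_i\vartheta_i-\tfrac14\bigr)Q_i,\label{lower}\\
s_i\tr\Ric'(h_i)&\leq M(\chi_i\vartheta_i+\kappa).\label{upper}
\end{align}
\end{prop}

For the rest of this section we fix $i$ and rescale $G$, $\tau$ and the $\varrho_j$ so that $s_i=1$. We write $\chi=\chi_i$ and $Q=Q_i$, and we work on $\Omega_i$. Since $i\geq J$, the bounds (\ref{rho}) hold on every rescaled factor.

Let $\|\cdot\|$ be the norm of a covariant tensor as a multilinear form, with respect to the metric $Z+Q$. Traces, contractions and Laplacians are still those of $G$. Since $Z+Q\leq G$, a single contraction of one tensor with another has norm at most the product of their norms. For a $2$-tensor $S$ we have $|\tr S|\leq(1+4W)M\|S\|$.

The symbols $O(\cdot)$ and $o(1)$ refer to this norm. Constants $C$, and those in $O(\cdot)$, depend only on $\kappa$. A term $o(1)$ tends to zero as $M\to\infty$ with $\eta,\delta,J$ fixed, uniformly in $m\geq M$ and in $i$. We call a function $f$ \emph{slow} if
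\[
df=O(M^{-1/2}),\qquad\nabla^2f=O(M^{-1}).
\]
A slow function has $\Delta f=O(1)$. The function $\tau$ is slow. So is the average over $Y_{i+l}$, $0\leq l\leq L$, of a function of $(y,\tau)$ whose $C^2$ norm is at most $C$.

\begin{lem}\label{slow}
The function $\chi$ is slow, and $\Delta\chi=O(\delta)+o(1)$. If $\gamma=O(1)$ is slow and $f_1,f_2\in\{\tau,\chi\}$, then
\begin{multline}\label{film}
2\Ric'(M\gamma\,df_1df_2)=M\Delta f_1\,(\gamma\nabla^2f_2+d\gamma\,df_2)\\
+M\Delta f_2\,(\gamma\nabla^2f_1+d\gamma\,df_1)-M\Delta\gamma\,df_1df_2+o(1).
\end{multline}
\end{lem}
\begin{proof}
The functions $\xi^e_{i+l}$ are slow, and $\Delta\xi^e_{i+l}=O(\delta+\frac1m)$ by Proposition \ref{block}. By (\ref{rho}) we have $\nabla^2\Xi_i=O(M^{-1})$, $\Delta\Xi_i=O(\delta)$, and
\[
\|d\Xi_i\|^2\leq\frac CM\Bigl(1+\sum_jw_{j-i}(1+\varrho_j)\Bigr)\leq\frac CM\quad\text{on }\Omega_i.
\]
The first two claims now follow from the chain rule.

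For any function $f$ and symmetric $2$-tensor $H$, formula (\ref{linRic}) gives
\begin{equation}\label{leibniz}
\begin{split}
\Ric'(fH)={}&f\Ric'(H)+df\,(\dv H-d\tr H)\\
&-\tfrac12(\Delta f)H-\tfrac12(\tr H)\nabla^2f+\mathcal E,
\end{split}
\end{equation}
where
\[
2\mathcal E_{ab}=\nabla^c\nabla_af\,H_{bc}+\nabla^c\nabla_bf\,H_{ac}+\nabla^cf\,(\nabla_aH_{bc}+\nabla_bH_{ac}-2\nabla_cH_{ab}).
\]
In particular $\|\mathcal E\|\leq\|\nabla^2f\|\|H\|+2\|df\|\|\nabla H\|$. The Gauss equation for a graph gives
\[
\Ric'(df^2)=\Delta f\,\nabla^2f-(\nabla^2f)^2-\Rm(\nabla f,\cdot,\cdot,\nabla f).
\]
Let $f$ be $\tau$, $\chi$ or $\tau+\chi$. Index the $JM$ copies of $N$ by $\nu$, and let $\Rm_\nu$ and $\nabla_\nu$ be the curvature and the gradient of the factor $\nu$. By (\ref{rho}) and Proposition \ref{block}(d),
\begin{equation}\label{Rmchi}
|\Rm_\nu||\nabla_\nu\chi|^2\leq C(\kappa,\delta,J)M^{-2}.
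\end{equation}
The tensor $\Rm(\nabla f,\cdot,\cdot,\nabla f)$ is block diagonal, so $M\Ric'(df^2)=M\Delta f\,\nabla^2f+o(1)$. For $H=df^2$ we have $\dv H-d\tr H=\Delta f\,df+O(M^{-3/2})$ and $\tr H=O(M^{-1})$. So (\ref{leibniz}), applied to $\gamma\,df^2$, gives (\ref{film}) with $f_1=f_2=f$. The mixed case follows by polarization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{packet}]
For a quadruple $\mathbf q=(k,b,\omega,U)$ on $N$, let $\Sigma\mathbf q$ be the sum of its lifts over the $M$ factors of $Y_i$:
\[
\Sigma\mathbf q=\sum_\nu k_\nu+\bar b\,Z+2\Bigl(\sum_\nu\omega_\nu\Bigr)d\tau+M\bar U\,d\tau^2 .
\]
Since $\|d\tau\|^2\leq2/M$, we have $\|\Sigma\mathbf q\|\leq C\sup|\mathbf q|$. With $\bh$ from Proposition \ref{block}, define
\begin{align}
H&=\Sigma\bh+M\vartheta\,d\tau^2+2\eta\Bigl(\int_\tau^1\vartheta\Bigr)Q,\label{defH}\\
h_i&=\chi H+(\tr H)\,d\chi\,d\tau+M\gamma(\tau)\,d\chi^2 .\label{defh}
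\end{align}
Here $\gamma$ is a smooth nonincreasing function which vanishes near $\tau=1$, to be chosen in Step 3. As $H=0$ for $\tau\geq\sigma^{-1/2}$, the tensor $h_i$ extends by zero to a smooth tensor supported in $\Omega_i$.

\smallskip
\noindent Step 1: The linearized Ricci curvature of $H$.

By Lemma \ref{lift}, Proposition \ref{block}(b) and (\ref{film}),
\[
\begin{split}
\Ric'(\Sigma\bh)&=-\dot\vartheta\,\Sigma\be+O(\delta)+o(1),\\
\Ric'(M\vartheta\,d\tau^2)&=\vartheta Z+\tfrac M2\dot\vartheta\,d\tau^2+o(1).
\end{split}
\]
For a function $f(\tau)$ we have $\Ric'(fQ)=-\frac12(\Delta f)Q-\frac12(\tr Q)\nabla^2f$. So the last term of $H$ contributes $\eta\vartheta Q+o(1)$, plus a tensor between $-C\eta Z$ and $C\eta Z$.

Inequality (\ref{Epos}) is a pointwise statement about the components of $\be$, so it holds on $N$. Summing it over the factors of $Y_i$ gives
\[
\Sigma\be\geq M\,\overline\Gamma\,d\tau^2-\overline{\tr E}\;Z .
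\]
Where $\dot\vartheta\neq0$ we have $\tau\geq\sigma^{-1}$. Since $\xi_i^e\leq1$ on $\Omega_i$, Proposition \ref{block}(c) gives $\overline\Gamma\geq\frac12$ and $\overline{\tr E}\leq3\kappa$ there. Thus $-\dot\vartheta\,\Sigma\be$ compensates the negative term $\frac M2\dot\vartheta\,d\tau^2$, and
\begin{equation}\label{RicH}
\Ric'(H)\geq(\vartheta+3\kappa\dot\vartheta-C\eta)Z+\eta\vartheta Q+O(\delta)+o(1).
\end{equation}
The traces of $\Sigma\be$ and of $M\,d\tau^2$ are $O(M/m)$, so
\begin{equation}\label{trH}
\tr\Ric'(H)\leq M\bigl(\vartheta+C\eta+C\delta+o(1)\bigr).
\end{equation}
We fix $\eta\in(0,\kappa)$ so that $C\eta\leq\kappa/2$ in both inequalities.

\smallskip
\noindent Step 2: The effect of the cut-off.

Proposition \ref{block}(a) and the formulas in the proof of Lemma \ref{lift} show that
\[
H=O(1),\qquad\nabla H=O(1),\qquad\dv H=O(M^{1/2}),
\]
and that $M^{-1}\tr H$ is $O(1)$ and slow. By (\ref{leibniz}) and Lemma \ref{slow},
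\[
\Ric'(\chi H)=\chi\Ric'(H)+d\chi\,(\dv H-d\tr H)-\tfrac12(\tr H)\nabla^2\chi+O(\delta)+o(1),
\]
\[
\begin{split}
\Ric'\bigl((\tr H)\,d\chi\,d\tau\bigr)={}&\tfrac12(\tr H)\nabla^2\chi+\tfrac12d\chi\,\bigl(d\tr H-(\Delta\tr H)\,d\tau\bigr)\\
&+O(\delta)+o(1).
\end{split}
\]
The terms containing $\nabla^2\chi$ cancel. Applying (\ref{film}) to the last term of (\ref{defh}) as well, we find
\begin{equation}\label{Rich}
\Ric'(h_i)=\chi\Ric'(H)+d\chi\,\Theta-\tfrac M2\dot\gamma\,d\chi^2+(1+|\gamma|_{C^2})\bigl(O(\delta)+o(1)\bigr),
\end{equation}
where $\Theta=\dv H-\frac12d\tr H-\frac12(\Delta\tr H)\,d\tau$. This one-form vanishes for $\tau\geq\sigma^{-1/2}$, and $\|\Theta\|\leq C_0M^{1/2}$ with $C_0$ depending only on $\kappa$.

\smallskip
\noindent Step 3: Absorption.

By the Cauchy--Schwarz inequality,
\[
d\chi\,\Theta\geq-\frac\eta8(Z+Q)-\frac{2C_0^2}{\eta}M\,d\chi^2 .
\]
Choose $\gamma$, depending only on $\kappa$, with $\dot\gamma\leq-4C_0^2/\eta$ on $[0,\sigma^{-1/2}]$. Then
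\[
d\chi\,\Theta-\tfrac M2\dot\gamma\,d\chi^2\geq-\tfrac\eta8(Z+Q)
\]
on all of $\Omega_i$, and the trace of the left side is $O(1)$. Now choose $\delta$ small, then $J$, and then $M$ large. We can arrange that the terms $O(\delta)$ and $o(1)$ in (\ref{RicH}), (\ref{trH}) and (\ref{Rich}) contribute in total at most $\eta/8$ in norm, and that together with the $O(1)$ trace just mentioned they contribute at most $\kappa M/2$ to the trace. This gives (\ref{lower}) and (\ref{upper}).
\end{proof}

\section{Construction of the pinched metrics}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\kappa>0$ with
\begin{equation}\label{kappa}
1-32\kappa>\theta(1+2\kappa),
\end{equation}
and take $\eta,\delta,J,M$ from Proposition \ref{packet}. Let $m\geq M$ be any integer with
\begin{equation}\label{mlarge}
\frac Mm\cdot\frac{\sigma}{\sigma-1}\leq\frac{\eta}{10}\sigma^{-J}.
\end{equation}
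The dimension $n=m+4JM$ then takes every sufficiently large value. From now on constants may depend on all these parameters, but not on the point of $X$. For $p\in X$, let $i=i(p)\geq J$ be the least index with $p\in\Omega_i$.

\smallskip
\noindent Step 1: The linearized inequality.

Let $S=\sum_{j\geq J}\Ric'(h_j)$; the convergence of this series is shown in Step 2. At $p$ the terms with $j<i$ vanish. For $j>i$ we have $\chi_j=\vartheta_j=1$ and $\dot\vartheta_j=0$ at $p$, by Lemma \ref{nested} and (\ref{profile}). Hence $T=\sum_{j\geq i}\chi_j\vartheta_j/s_j$ satisfies
\[
\frac{1}{(\sigma-1)s_i}\leq T\leq\sum_{j\geq i}\frac1{s_j}=\frac{\sigma}{(\sigma-1)s_i}\leq2T .
\]
We sum (\ref{lower}) over $j\geq i$. By (\ref{profile}), the coefficient of $Z$ is at least $(1-32\kappa)T$. Since $Q_{j+1}\geq\sigma^{-1/2}Q_j$ and $\sigma\leq2$, the remaining terms add up to at least
\[
\eta\Bigl(\sigma^{-3/2}-\frac14\Bigr)\sum_{j\geq i}\frac{Q_j}{s_j}\geq\frac{\eta}{10}\frac{Q_i}{s_i}.
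\]
Using (\ref{mlarge}), and summing (\ref{upper}) too, we obtain
\begin{equation}\label{linear}
S\geq(1-32\kappa)\frac{MT}{m}\,G,\qquad\tr S\leq(1+2\kappa)MT .
\end{equation}

\smallskip
\noindent Step 2: The metrics.

The series $\sum h_j$ need not converge, because $h_j$ is close to a constant tensor on the region where $\tau$ and $\varrho$ are much smaller than $s_j$. We remove these constants by a dilation and a Lie derivative.

On $\Omega_i$ we have $\tau\leq s_i$, and $\varrho\leq Cs_i$ on every factor. So there is an integer $i_0\geq1$, independent of $i$, such that for $j\geq i+i_0$ all coordinates in $Y_j$ of a point of $\Omega_i$ lie in the first open set of Proposition \ref{block}(d). By Lemma \ref{nested}, (\ref{defH}) and (\ref{defh}), we then have on $\Omega_i$, to infinite order,
\begin{equation}\label{deep}
h_j=\sum_\nu u_\nu G^\nu-2\bar u\,Z+\frac{M}{s_j}\bigl(1+\overline{\dot u}\bigr)d\tau^2+2\eta\Bigl(\int_{\tau/s_j}^1\vartheta\Bigr)Q_j .
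\end{equation}
Here $\nu$ runs over the factors of $Y_j$, $G^\nu$ is the metric of the factor $\nu$, and
\[
u=f_0(\tau/s_j)+f_1(\tau/s_j)\,\Lambda^{-\lfloor j/J\rfloor}\varrho
\]
with fixed smooth functions $f_0,f_1$. The dot is the derivative in $\tau/s_j$. Let
\[
K_j=f_0(0)(G_j-2Z)+2\eta\Bigl(\int_0^1\vartheta\Bigr)Q_j .
\]
By (\ref{deep}), $h_j-K_j=O(1/s_j)$ in every $C^k$ norm on every fixed compact set. As $\Ric'(K_j)=0$, the series for $S$ converges. The sum of any $J$ consecutive $K_j$ is $c_1G+c_2|dz|^2$, for fixed constants $c_1$ and $c_2$.

For $t\geq1$ let $\zeta_t=\chi_{tJ}\vartheta_{tJ}$. This smooth function is supported in $\Omega_{tJ}$, and equals $1$ to infinite order on $\Omega_i$ when $i<tJ$. Define
\[
\phi=c_1\sum_{t\geq1}(\zeta_t-1),\qquad \hat h=\sum_{t\geq1}\hat h_t,
\]
\[
\hat h_t=\sum_{j=tJ}^{tJ+J-1}h_j-c_1\zeta_tG-c_2\sym\nabla(m\zeta_t\,d\tau).
\]
The sum for $\phi$ is locally finite. Since $\sym\nabla(m\zeta_t\,d\tau)=\zeta_t|dz|^2+m\,d\zeta_t\,d\tau$, we have $\hat h_t=\sum_j(h_j-K_j)$ on $\Omega_i$ when $i<tJ$. So the sum for $\hat h$ converges in $C^\infty_{loc}$. The operator $\Ric'$ annihilates $G$ and Lie derivatives of $G$, hence
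\begin{equation}\label{derivative}
\Ric'(\phi G+\hat h)=S.
\end{equation}
Our metrics are
\[
g_\alpha=e^{\alpha\phi}(G+\alpha\hat h),\qquad\alpha>0\text{ small}.
\]

\smallskip
\noindent Step 3: The nonlinear error.

We claim that $|\hat h|\leq C$ on $X$, and that for small $\alpha$ and all $p\in X$,
\begin{equation}\label{nonlinear}
|\Ric(g_\alpha)-\alpha S|\leq C\alpha^2/s_{i(p)}\quad\text{at }p.
\end{equation}
Some care is needed, since $s_{i(p)}|\Rm|$ is unbounded. Fix $p$ and rescale so that $s_{i}=1$, where $i=i(p)$. Let $P$ be the endomorphism of $T_pX$ which is the identity on $\R^m$ and multiplies the factor $\nu$ by $(1+|\Rm_\nu|)^{-1/2}$. We call a symmetric $2$-tensor $k$ \emph{$K$-tame} if there are numbers $c_\nu$ with $|c_\nu|\leq K$ such that, at $p$,
\[
\begin{gathered}
\Bigl|\Bigl(k-\sum c_\nu G^\nu\Bigr)(v,w)\Bigr|\leq K|Pv||Pw|\quad\text{for all }v,w,\\
|\nabla k|\leq K,\qquad\Bigl|\Rm'(k)-\sum c_\nu\Rm_\nu\Bigr|\leq K .
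\end{gathered}
\]
The constants $K$ add under sums. We have $\Rm'(G^\nu)=\Rm_\nu$ and $\Rm'(|dz|^2)=0$. The Gauss equation gives $\Rm'(df_1df_2)=\nabla^2f_1*\nabla^2f_2$. Also
\[
\Rm'(fk)=f\Rm'(k)+\nabla f*\nabla k+\nabla^2f*k .
\]
Therefore, if $f$ and its first two derivatives are bounded at $p$, the following tensors are $C$-tame:

(1) $fG^\nu$ and $f|dz|^2$;

(2) $f\,df_1df_2$, if the first two derivatives of $f_e$ and all the quantities $|\Rm_\nu||\nabla_\nu f_e|^2$ are bounded at $p$, for $e=1,2$;

(3) $fk$, if $k$ is a tensor with bounded $C^2$ norm on the product of $\R^m$ with a factor whose curvature at $p$ is bounded.

By (\ref{defH}), (\ref{defh}), (\ref{Rmchi}) and Proposition \ref{block}(a), (d), each $\hat h_t$ is a sum of boundedly many such terms near $p$. If $tJ+J\leq i$, then $\hat h_t=0$ near $p$. If $tJ\geq i+i_0$, then $\hat h_t=\sum_j(h_j-K_j)$, and this is $Cs_{tJ}^{-1/2}$-tame by (\ref{deep}). Only boundedly many values of $t$ remain. Hence $\hat h$ is $C$-tame, and in particular $|\hat h|\leq C$. At most one $\zeta_t$ has a nonzero derivative at $p$, so $|\nabla\phi|+|\nabla^2\phi|\leq C$ there.

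Now let $\alpha$ be complex, with $|\alpha|\leq\alpha_0$ for a small $\alpha_0$ independent of $p$. The usual formulas define the curvature of $\tilde G=G+\alpha\hat h$ and of $g_\alpha$ at $p$, as holomorphic functions of $\alpha$. In normal coordinates for $G$ we see that
\[
\begin{split}
\Rm(\tilde G)&=\Rm(G)+\alpha\Rm'(\hat h)+\alpha^2\tilde G^{-1}*\nabla\hat h*\nabla\hat h\\
&=\sum_\nu(1+\alpha c_\nu)\Rm_\nu+O(1).
\end{split}
\]
The Neumann series gives
\[
\tilde G^{-1}=\Bigl(G+\alpha\sum c_\nu G^\nu\Bigr)^{-1}+Pk_1P,\qquad|k_1|\leq C.
\]
The contraction of $\Rm_\nu$ with the first term vanishes, since each factor is Ricci-flat. Its contraction with the second term is at most $C|\Rm_\nu|/(1+|\Rm_\nu|)$. So $|\Ric(\tilde G)|\leq C$. By the formula for a conformal change, $|\Ric(g_\alpha)|\leq C$ at $p$ for all $|\alpha|\leq\alpha_0$. Since $\Ric(g_0)=0$, Cauchy's estimates and (\ref{derivative}) prove (\ref{nonlinear}).

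\smallskip
\noindent Step 4: Pinching and completeness.

Let $\alpha>0$ be small. The product $R(g_\alpha)g_\alpha$ equals $(\tr_{\tilde G}\Ric(g_\alpha))\,\tilde G$, and $\tilde G=G+O(\alpha)$. Recall that $T$ is comparable to $1/s_{i(p)}$. Then (\ref{linear}) and (\ref{nonlinear}) give
\[
\begin{gathered}
\Ric(g_\alpha)\geq\alpha(1-32\kappa-C\alpha)\frac{MT}{m}\,G>0,\\
R(g_\alpha)\,g_\alpha\leq\alpha(1+2\kappa+C\alpha)MT\,G .
\end{gathered}
\]
Since $m\leq n$, inequality (\ref{kappa}) shows that $\Ric(g_\alpha)>\frac\theta nR(g_\alpha)g_\alpha>0$ on $X$ when $\alpha$ is small enough.

Finally, $|\nabla\zeta_t|\leq C\Lambda^{-t/2}$. So a curve from $\Omega_{tJ-1}$ to $X\setminus\Omega_{tJ}$ has $G$-length at least $c\Lambda^{t/2}$ inside $\Omega_{tJ}$. On that set $|\phi|\leq|c_1|t$. The $g_\alpha$-length of the curve is therefore at least $c\,(\Lambda e^{-\alpha|c_1|})^{t/2}$. If $\alpha|c_1|<\log\Lambda$, this tends to infinity with $t$. Every divergent curve then has infinite length, so $g_\alpha$ is complete.
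\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} M. T. Anderson, P. B. Kronheimer and C. LeBrun, \emph{Complete Ricci-flat K\"ahler manifolds of infinite topological type}, Comm. Math. Phys. 125 (1989), 637--642.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Complete Riemannian manifolds with pointwise pinched curvature}, Invent. Math. 140 (2000), 423--452.

\bibitem{DJ} Y. Deng and R. Ji, \emph{Complete K\"ahler manifolds with pinched Ricci curvature}, arXiv:2610.40419.

\bibitem{DLSST} A. Deruelle, M.-C. Lee, F. Schulze, M. Simon and P. M. Topping, \emph{PIC1 pinched manifolds are flat or compact}, arXiv:2603.22086.

\bibitem{DSS} A. Deruelle, F. Schulze and M. Simon, \emph{Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds}, arXiv:2203.15313.

\bibitem{GH} G. W. Gibbons and S. W. Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B 78 (1978), 430--432.

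\bibitem{JLZ} R. Jiang, H. Li and H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016), 601--627.

\bibitem{LT} M.-C. Lee and P. M. Topping, \emph{Three-manifolds with non-negatively pinched Ricci curvature}, arXiv:2204.00504.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{LN} G. Liu and L. Ni, \emph{Ricci pinching on complete K\"ahler manifolds}, arXiv:2610.16563.

\bibitem{Lott} J. Lott, \emph{On 3-manifolds with pointwise pinched nonnegative Ricci curvature}, Math. Ann. 388 (2024), 2787--2806.

\bibitem{Ni} L. Ni, \emph{Ancient solutions to K\"ahler--Ricci flow}, Math. Res. Lett. 12 (2005), 633--654.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Yin} H. Yin, \emph{Ricci pinching on Riemannian manifolds}, arXiv:2612.24961.

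\end{thebibliography}

\end{document}
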